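\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\Sr}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\adj}{\operatorname{Adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

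\begin{document}

\title{\bf Polynomial perturbations of hermitian functionals\\ without quasi-definiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be a hermitian moment functional on the unit circle and $L$ a hermitian Laurent polynomial of degree $r$. Cantero, Moral and Vel\'azquez found a difference equation which links the Schur parameters of $v$ and $vL$ up to the first vanishing Toeplitz determinant. We extend it to all hermitian functionals. The resulting algorithm never breaks down, takes $O(r)$ operations per step, and gives the inertia of every Toeplitz section.

We then determine all the pairs of inertia sequences that $v$ and $vL$ can have. They are characterized by one explicit inequality between the two sets of normal indices. A given $L$ realizes all of these pairs exactly when it has $2r$ distinct zeros on the unit circle.

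We also prove that $u=vL$ has a quasi-definite solution $v$ if and only if $u$ does not have $2r$ consecutive vanishing Toeplitz determinants, and we find, for every $L$, all the inertia sequences of $vL$ with $v$ positive definite.
\end{abstract}

\noindent{\it AMS Mathematics Subject Classification}: 42C05, 15B05.

\section{Introduction}

Multiplication of a hermitian functional $v$ by a hermitian Laurent polynomial $L$ is a standard way to obtain new orthogonal polynomials on the unit circle. Its main difficulty is that the Toeplitz determinants of $u=vL$ may vanish when those of $v$ do not, and conversely. Cantero, Moral and Vel\'azquez described the relation between $u$ and $v$, for any degree $r$ of $L$, by a matrix difference equation for their Schur parameters, and they characterized quasi-definiteness by the consistency of this equation \cite[Theorems 2.13, 3.3, 3.5]{CMV}. Their equation ends at the first vanishing determinant of either functional, so it gives no information about the later ones.

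In this paper we remove that restriction and then find exactly how the vanishing determinants of the two functionals are related. We deal with the following problems.

\begin{itemize}
\item Basic problem. With a suitable extension of the Schur parameters, the difference equation characterizes $u=vL$ for arbitrary hermitian functionals (Theorem \ref{BASIC}). Without its initial condition it characterizes the rational spectral transformations (Theorem \ref{RST}).

\item Direct and inverse problems. The equation can be solved in either direction with no breakdown and with $O(r)$ operations per step. We obtain the least possible nullities of the Toeplitz sections of the unknown functional, and hence criteria for the existence of quasi-definite solutions (Theorems \ref{DIR} and \ref{INV}).

\item Joint problem. Let $\ell_v(n)$ be the order nearest to $n$ at which the Toeplitz determinant of $v$ is non-zero, the smaller one in case of a tie. Then
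$$
0\le \ell_v(n+r)-\ell_{vL}(n)\le 2r,\qquad n\ge0.
$$
Our main result, Theorem \ref{MAIN}, says that this is the only relation between the inertias of the Toeplitz sections of $v$ and those of $vL$: any two inertia sequences which obey it occur together.
\end{itemize}

Other work on these perturbations includes the inverse problem of degree one \cite{CGM}, the Darboux transformations of CMV matrices for positive definite and quasi-definite functionals \cite{CMMV}, and the description of spectral transformations by Carath\'eodory series \cite{Pe,CaMa,CMV2}. The singular sections of a single hermitian Toeplitz matrix are well understood. Their structure is due to Iohvidov \cite{Io}, and Delsarte, Genin and Kamp continued the Levinson recursion across them \cite{DGK}. Section \ref{ESP} is a version of that theory which advances one moment at a time, in the manner of \cite{BL}. We include its proofs because we need this particular form. The function $\ell_v$ is a Toeplitz analogue of the linear complexity profile of a sequence \cite{Mas}.

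On the real line, Derevyagin and Derkach carried the Darboux transformations of degree one of a positive measure past the vanishing Hankel determinants \cite{DD}. The idea of pushing a M\"obius transformation through a continued fraction is classical \cite{Ra}, and so are bounds for its effect on the partial quotients (see \cite{LS}, and \cite{Mal} for Laurent series). We do not know of an earlier description of all the possible pairs in any of these settings.

Section \ref{HPM} treats the basic problem, Section \ref{DIP} the direct and inverse problems, and Section \ref{JP} the joint problem. Section \ref{APP} contains applications to a fixed perturbation. The rest of this introduction sets the notation.

We write $\T$ for the unit circle, $\Lambda=\C[z,z^{-1}]$, and $\PP_n$ for the polynomials of degree at most $n$, with $\PP_n=\{0\}$ if $n<0$. For a formal series $f=\sum f_jz^j$ we put $f_*=\sum\overline{f_j}z^{-j}$. On matrices this operation acts entrywise, without transposition. The symbol $\propto$ means equality up to a non-zero constant, and $x_+=\max(x,0)$.

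A linear functional $v$ on $\Lambda$ is hermitian if its moments $m_j=v[z^j]$ satisfy $m_{-j}=\overline{m_j}$. All our functionals are hermitian. The Toeplitz section of order $n$ is $T_n(v)=(m_{j-i})_{i,j=0}^{n-1}$, and we identify its kernel with
$$
\{p\in\PP_{n-1}: v[pz^{-j}]=0,\ 0\le j<n\}.
$$
Its nullity is $\nu_n(v)$. Its signature, the number of positive eigenvalues minus the number of negative ones, is $\sigma_v(n)$. Both are $0$ for $n=0$. The set of {\it normal indices} is
$$
N(v)=\{n\ge0:\nu_n(v)=0\}.
$$
For $n\in N(v)$ there is a unique monic polynomial $\psi_n$ of degree $n$ with $v[\psi_nz^{-j}]=0$ for $0\le j<n$, and $\varepsilon_n:=v[\psi_nz^{-n}]$ equals $\det T_{n+1}(v)/\det T_n(v)$. The functional is quasi-definite in $\PP_n$ if $0,\dots,n+1\in N(v)$, and quasi-definite if every index is normal. Its Schur parameters are then the numbers $\psi_j(0)$, $j\ge1$.

For a set $N$ of non-negative integers containing $0$, we denote by $\ell_N(n)$ the element of $N$ nearest to $n\in\Z$, the smaller one if there are two. Thus $\ell_v=\ell_{N(v)}$.

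Finally, $L=L_*$ is a Laurent polynomial of degree $r\ge1$, and $vL[f]=v[Lf]$. The polynomial $A=z^rL$ has degree $2r$, satisfies $A(0)\neq0$, and lies in the real vector space $\Sr=\{B\in\PP_{2r}:z^{2r}B_*=B\}$.

\section{Polynomial modifications of arbitrary hermitian functionals}\label{HPM}

\subsection{Extended Schur parameters}\label{ESP}

We attach to $v$ the formal series $G=G_v$, which is $i$ times its Carath\'eodory series, and the matrix $E=E_v$:
$$
G=i\Big(m_0+2\sum_{j\ge1}m_{-j}z^j\Big),\qquad E=\mat{1}{0}{G}{1}.
$$
For every $f\in\Lambda$,
\begin{equation}\label{COEF}
f\,(G-G_*)=2i\sum_{j\in\Z}v[fz^{-j}]\,z^j .
\end{equation}
Let $\I_+$ (respectively $\I_-$) be the group of $2\times2$ matrices over $\C[[z]]$ whose value at $0$ is invertible and upper (respectively lower) triangular. With $Z=\diag(z,1)$ we have $Z\I_+Z^{-1}=\I_-$.

A {\it state} is an integer or the symbol $\circ$. When a state is used as a number, $\circ$ counts as $0$. The following table assigns to each state $\kappa$ and each $b\in\C$ a matrix $\cB(\kappa,b)$, a next state $\kappa'$ and a sign $e$. Lines 3 to 6 concern integer states only.
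$$
\begin{array}{c|l|c|c|c}
 & \text{case} & \cB(\kappa,b) & \kappa' & e\\ \hline
1 & \kappa=\circ,\ |b|\ne1 & \mat{1}{b}{\bar b}{1} & \circ & \sgn(1-|b|^2)\\[12pt]
2 & \kappa=\circ,\ |b|=1 & \mat{i\bar b}{-i}{\bar b}{1} & -1 & -1\\[12pt]
3 & \kappa=0,\ b\notin\R & \mat{b}{1}{\bar b}{1} & \circ & \sgn\im b\\[12pt]
4 & \kappa=0,\ b\in\R,\text{ or }\kappa<0,\ b=0 & \mat{1}{0}{b}{1} & \kappa-1 & 1\\[12pt]
5 & \kappa<0,\ b\ne0 & \mat{0}{1}{1}{1/\bar b+z^{2|\kappa|}/b} & |\kappa|-1 & -1\\[12pt]
6 & \kappa>0 & \mat{1}{0}{\bar b+bz^{2\kappa}}{1} & \kappa-1 & 1
\end{array}
$$
In every line $\det\cB$ is a non-zero constant, and the second row of $\cB$ at $z=0$ annihilates the column $(1,-\bar b)^t$.

\begin{defn}
Start with the integer state $\kappa_0=0$ and $K_0=E\in\I_-$. Given $\kappa_n$ and $K_n\in\I_-$, put
$$
\overline{b_n}=-\frac{K_n(0)_{21}}{K_n(0)_{11}},\qquad \cB_n=\cB(\kappa_n,b_n),\qquad H_n=\cB_nK_n,\qquad K_{n+1}=ZH_nZ^{-1},
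$$
and let $\kappa_{n+1}$ and $e_n$ be the state and the sign given by the table. Then $H_n\in\I_+$ and $K_{n+1}\in\I_-$, so the process never stops. We call $(b_n)_{n\ge0}$ the {\it extended Schur parameters} of $v$, $\kappa_n=\kappa_n(v)$ its states, and $\cT_n=\cB_nZ$ its {\it transfer matrices}.
\end{defn}

The polynomial matrices $W_n=\cT_n\cdots\cT_1\cB_0$, $V_0=I$ and $V_{n+1}=ZW_n$ satisfy
\begin{equation}\label{FACT}
V_n=K_nZ^nE^{-1},\qquad W_n=\cB_nV_n=H_nZ^nE^{-1},\qquad \det V_n\propto\det W_n\propto z^n.
\end{equation}
To express their symmetry we put $J_\circ=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $J_\kappa=\diag(z^\kappa,z^{-\kappa})$ for integer states.

\begin{lem}\label{PAR}
The map $v\mapsto(b_n)_{n\ge0}$ is a bijection from the hermitian functionals onto the complex sequences with $b_0\in i\R$, and $b_0,\dots,b_n$ and $m_0,\dots,m_n$ determine each other. Moreover,
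\begin{equation}\label{SYMV}
z^nV_{n*}\propto J_{\kappa_n}V_n .
\end{equation}
\end{lem}

\begin{proof}
We have $b_0=im_0$. Let $n\ge1$ and let $(q,p)$ be the second row of $V_n$. This row, the number $K_n(0)_{22}=p(0)\ne0$ and the number $K_n(0)_{11}=\det K_n/p(0)$ depend only on $b_0,\dots,b_{n-1}$. The entry $K_n(0)_{21}$ is the coefficient of $z^n$ in $q+pG$, which is $2ip(0)\overline{m_n}$ plus terms in the earlier moments. So, once those are fixed, $b_n$ is a non-constant affine function of $m_n$. This proves the first assertion.

Put $J'=J_\circ$ if $\kappa'=\circ$, and $J'=J_{\kappa'+1}$ otherwise. Direct multiplication in each line of the table gives
$$
\cB_*J_\kappa=\omega J'\cB,\qquad zZ_*J'=J_{\kappa'}Z,
$$
where $\omega=b$ in line 2 and $\omega=1$ in the other lines. Let $\omega_n$ be the product of these factors for the steps $0,\dots,n$. By induction,
\begin{equation}\label{SYMW}
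z^nW_{n*}=\omega_nJ'W_n,\qquad z^{n+1}(V_{n+1})_*=\omega_nJ_{\kappa_{n+1}}V_{n+1},
\end{equation}
where $J'$ corresponds to step $n$.
\end{proof}

The states measure the degeneracy of the orthogonality conditions.

\begin{prop}\label{DIM}
For $n\ge1$ and $n-1\le d\le 2n-1$, the space
$$
\cK_{n,d}=\{p\in\PP_d: v[pz^{-j}]=0,\ d-n<j<n\}
$$
is isomorphic to $\PP_{d-n+\kappa_n}\times\PP_{d-n-\kappa_n}$. In particular, $\nu_n(v)=|\kappa_n|$.
\end{prop}

\begin{proof}
Consider the rows $y=(q,p)\in\PP_d^2$ such that $q+pG$ contains only exponents $\ge n$ and $q+pG_*$ only exponents $\le d-n$. Given $p$, the first condition prescribes the coefficients $q_0,\dots,q_{n-1}$ and the second one prescribes $q_{d-n+1},\dots,q_d$. These ranges cover $0,\dots,d$, and by (\ref{COEF}) the prescriptions agree iff $p\in\cK_{n,d}$. Hence these rows form a space isomorphic to $\cK_{n,d}$.

For $y=(q,p)\in\Lambda^2$, the row $x=yV_n^{-1}\in\Lambda^2$ equals $(z^{-n}(q+pG),\,p)K_n^{-1}$. So $x$ is polynomial iff $y$ is polynomial and $q+pG=O(z^n)$. The rows above are therefore those for which both $yV_n^{-1}$ and $z^dy_*V_n^{-1}$ are polynomial. By (\ref{SYMV}), this means that $x$ and $z^{d-n}x_*J_{\kappa_n}$ are polynomial, that is, $x\in\PP_{d-n+\kappa_n}\times\PP_{d-n-\kappa_n}$. The last assertion is the case $d=n-1$.
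\end{proof}

\begin{defn}
A {\it pattern} is a pair $(N,\sigma)$, where $N$ is a set of non-negative integers containing $0$ and $\sigma\colon N\to\Z$ has $\sigma(0)=0$, such that any two consecutive elements $\alpha<\alpha'$ of $N$ satisfy one of the following:
\begin{itemize}
\item $\alpha'=\alpha+1$ and $\sigma(\alpha')=\sigma(\alpha)\pm1$;
\item $\alpha'-\alpha$ is even and $\sigma(\alpha')=\sigma(\alpha)$.
\end{itemize}
\end{defn}

The next result shows that patterns encode the inertia sequences of hermitian functionals, and that they can be read from the parameters.

\begin{prop}\label{PAT}
Let $v$ be a hermitian functional.
\begin{itemize}
\item[(i)] $\ell_v(n)=n+\kappa_n$, and $\nu_n(v)$ is the distance from $n$ to $N(v)$.
\item[(ii)] $\sigma_v(n+1)-\sigma_v(n)$ equals $e_0\cdots e_n$ if $n,n+1\in N(v)$, and $0$ otherwise.
\item[(iii)] $(N(v),\sigma_v)$ is a pattern, and every pattern arises in this way.
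\item[(iv)] If $v$ is quasi-definite in $\PP_n$, then $b_j=\psi_j(0)$ for $1\le j\le n$, and the second column of $W_n$ is $(\psi_n,z^n\psi_{n*})^t$.
\end{itemize}
\end{prop}

\begin{proof}
The normal indices are those with state $\circ$ or $0$. Such a state is followed either by $\circ$, or by $-1,\dots,-k,k-1,\dots,0$ for some $k\ge1$, or by $-1,-2,\dots$ for ever. This gives (i).

By interlacing, the numbers of positive and of negative eigenvalues each grow by $0$ or $1$ from $T_n$ to $T_{n+1}$. If $n$ and $n+1$ are not both normal, the nullity changes by $\pm1$, so these numbers grow by the same amount.

If both are normal, then $\kappa_{n+1}=\circ$. By (\ref{SYMW}), the rows $(q,p)$ and $(\hat q,\hat p)$ of $W_n$ satisfy $z^n(q,p)_*=\omega_n(\hat q,\hat p)$. By (\ref{FACT}),
$$
q+pG=H_n(0)_{11}z^n+O(z^{n+1}),\qquad \hat q+\hat pG=O(z^{n+1}).
$$
The second relation says that $q+pG_*$ contains only negative exponents. Thus (\ref{COEF}) gives $p=c\psi_n$ and $H_n(0)_{11}=2ic\varepsilon_n$, where $\bar c=\omega_n\hat p(0)=\omega_nH_n(0)_{22}$. Taking the determinant of $H_n(0)$,
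$$
2i|c|^2\varepsilon_n=\omega_n\det\cB_0\cdots\det\cB_n .
$$
On the right, lines 1 to 6 contribute the factors $1-|b|^2$, $2i$, $2i\im b$, $1$, $-1$, $1$, and line 3 has been used once more than line 2. Hence $\sgn\varepsilon_n=e_0\cdots e_n$, which proves (ii).

It follows that $(N(v),\sigma_v)$ is a pattern. By Lemma \ref{PAR} we may choose any succession of states allowed by the table, and either sign in lines 1 and 3, so every pattern occurs. In case (iv), step $0$ uses line 3 and steps $1,\dots,n$ use line 1. Then $\omega_j=1$, and the entry $p$ of $W_j$ is monic with $p(0)=b_j$ for $1\le j\le n$. So $p=\psi_j$.
\end{proof}

\subsection{The difference equation}

We keep $b_n$, $\cB_n$, $\cT_n$ for $v$ and write $a_n$, $\cA_n$, $\cS_n$ for the corresponding objects of a second functional $u$. Other objects carry a label $u$ or $v$.

Let $M$ be a $2\times2$ matrix over $\Lambda$ and $s\in\Z$. The matrices $\cC_n=W_n^uM(W^v_{n+s})^{-1}$ have entries in $\Lambda$ and satisfy
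\begin{equation}\label{REC}
\cC_n\cT_{n+s}=\cS_n\cC_{n-1}.
\end{equation}
Every solution of (\ref{REC}) over $\Lambda$ has this form. Put $R=E_u^{-1}ME_v$, so that
$$
R_{21}=M_{21}+M_{22}G_v-(M_{11}+M_{12}G_v)G_u .
$$
By (\ref{FACT}),
\begin{equation}\label{KEY}
\cC_n=H_n^u\mat{z^{-s}R_{11}}{z^nR_{12}}{z^{-n-s}R_{21}}{R_{22}}(H^v_{n+s})^{-1}.
\end{equation}
Therefore $\cC_n\in\I_+$ iff the middle factor lies in $\I_+$, and in that case $\cC_n$ is a polynomial matrix. For polynomial modifications we take $s=r$ and
$$
M_B=\mat{z^r}{0}{B}{A},\qquad B\in\Sr .
$$

\begin{thm}\label{BASIC}
Let $u$, $v$ be arbitrary hermitian functionals, let $L$ have degree $r$, and let $0\le n\le\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $u[z^j]=vL[z^j]$ for $|j|\le n$.
\item[(ii)] There are $B\in\Sr$ and polynomial matrices $\cC_j\in\I_+$ such that
$$
\cC_0W_r^v=W_0^uM_B,\qquad \cC_j\cT_{j+r}=\cS_j\cC_{j-1},\quad 1\le j\le n.
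$$
\end{itemize}
In this case $B$ and $\cC_j$ are unique and $\det\cC_j\propto A$. For $n=\infty$ the conditions amount to
\begin{equation}\label{GG}
z^rG_u=AG_v+B\quad\text{for some }B\in\Sr.
\end{equation}
\end{thm}

\begin{proof}
The series $Q=G_u-LG_v$ contains only exponents $\ge-r$. By (\ref{COEF}), the coefficient of $z^j$ in $Q-Q_*$ is $2i(u-vL)[z^{-j}]$. So (i) says that $Q_j=\overline{Q_{-j}}$ for $0\le j\le n$. Equivalently, $z^rQ=B+O(z^{n+r+1})$ for some $B\in\Sr$, which is determined by $Q_{-r},\dots,Q_0$.

For any $B\in\Sr$, the equations in (ii) have the unique solution $\cC_j=W^u_jM_B(W^v_{j+r})^{-1}$, whose determinant is proportional to $A$. Here $R_{11}=z^r$, $R_{12}=0$, $R_{22}=A$ and $R_{21}=B-z^rQ$. By (\ref{KEY}), $\cC_j\in\I_+$ iff $z^rQ=B+O(z^{j+r+1})$.
\end{proof}

For quasi-definite functionals, Proposition \ref{PAT} (iv) shows that the recurrence in (ii) is that of \cite[Theorem 2.13]{CMV}, and that the second column of our initial condition is the initial condition used there. The first column fixes the normalization of $u$, which is left free in \cite{CMV}.

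We can also say what the recurrence means by itself. Recall that $u$ is a {\it rational spectral transform} of $v$ if
$$
(M_{11}+M_{12}G_v)\,G_u=M_{21}+M_{22}G_v
$$
for a matrix $M$ over $\Lambda$ with $\det M\ne0$.

\begin{thm}\label{RST}
A hermitian functional $u$ is a rational spectral transform of $v$ iff, for some $s\in\Z$, equation $(\ref{REC})$ has a solution in polynomial matrices $\cC_n\in\I_+$ defined for all large $n$.
\end{thm}

\begin{proof}
Such a solution comes from a matrix $M$ with $\det M\neq0$, and (\ref{KEY}) gives $R_{21}=O(z^{n+s+1})$ for all large $n$. So $R_{21}=0$. Conversely, if $R_{21}=0$ then $R_{11}R_{22}=\det M\ne0$. Multiply $M$ by a power of $z$ so that $R_{22}$ has order $0$, and let $s$ be the order of $R_{11}$. Then (\ref{KEY}) gives $\cC_n\in\I_+$ as soon as $n,n+s\ge0$ and $z^nR_{12}$ is a polynomial.
\end{proof}

From now on $u=vL$, and $B$ is given by (\ref{GG}). It is convenient to work with
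\begin{equation}\label{DEFD}
\cD_n=\cA_n^{-1}\cC_n\cB_{n+r}=V_n^uM_B(V^v_{n+r})^{-1}=K_n^u\diag(1,A)(K^v_{n+r})^{-1}.
\end{equation}
These are polynomial matrices in $\I_-$ with $\det\cD_n\propto A$. The matrix $\cD_n$ takes the first column of $K^v_{n+r}$ to that of $K_n^u$. Evaluating this at $0$, and rewriting the recurrence, we get
\begin{equation}\label{AB}
\cD_n(0)_{11}\,\overline{a_n}=\cD_n(0)_{22}\,\overline{b_{n+r}}-\cD_n(0)_{21},
\end{equation}
\begin{equation}\label{STEP}
\cD_{n+1}=Z\cA_n\cD_n\cB_{n+r}^{-1}Z^{-1}.
\end{equation}
Long runs of vanishing determinants can make the degree of $\cD_n$ large. The number of its terms, however, stays bounded.

\begin{thm}\label{SIZE}
Let $u=vL$, $n\ge0$, $\kappa=\kappa_n(u)$ and $\lambda=\kappa_{n+r}(v)$.
\begin{itemize}
\item[(i)] The degrees of the entries of $\cD_n$ are bounded by the entries of
$$
\mat{r-\kappa+\lambda}{r-\kappa-\lambda}{r+\kappa+\lambda}{r+\kappa-\lambda},
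$$
where a negative bound means that the entry is zero.
\item[(ii)] $|\kappa-\lambda|\le r$. Equivalently, $0\le\ell_v(n+r)-\ell_u(n)\le2r$. In particular,
\begin{equation}\label{NU}
|\nu_n(u)-\nu_{n+r}(v)|\le r.
\end{equation}
\item[(iii)] The four entries of $\cD_n$ have at most $8r+7$ non-zero coefficients in total.
\end{itemize}
\end{thm}

\begin{proof}
From (\ref{SYMV}), (\ref{DEFD}) and $z^{2r}(M_B)_*=M_B$ we obtain $z^r\cD_{n*}\propto J_\kappa\cD_nJ_\lambda^{-1}$. Since $\cD_n$ is polynomial, this gives (i). The diagonal entries of $\cD_n\in\I_-$ are non-zero, so their bounds are non-negative. With Proposition \ref{PAT} (i), this gives (ii).

For (iii) put $h=|\kappa|+|\lambda|$. If $h\le r$, which is the case for $n=0$, then (i) allows $4r+4$ coefficients. Suppose $h>r$. By (ii), $\kappa$ and $\lambda$ are non-zero and have the same sign. By (i), $\cD_n$ is upper triangular if they are negative and lower triangular if they are positive. Its diagonal has at most $2r+2$ coefficients, and the remaining entry $Y$ has degree at most $d=r+h$. We claim that each exponent $t$ present in $Y$ satisfies
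$$
|t-d/2|\le r+1,\qquad\text{or}\qquad t\le2r,\qquad\text{or}\qquad t\ge d-2r,
$$
and that the first alternative holds if $\kappa,\lambda<0$. This leaves at most $6r+5$ exponents and proves (iii).

We use induction along a maximal run of indices with $h>r$. At its first index $h\le r+2$, so $d\le2r+2$ and the first alternative holds. If $\kappa,\lambda<0$, then (\ref{AB}) shows that $a_n=0$ iff $b_{n+r}=0$. When both vanish, (\ref{STEP}) replaces $Y$ by $zY$ and $d$ by $d+2$, which preserves the first alternative. In all other cases both functionals use line 5, or both use line 6. The new states are then non-negative, $d$ becomes $d-2$, and $Y$ becomes
$$
(Y+c_uA_1-c_vA_2)/z .
$$
Here $A_1,A_2\in\PP_{2r}$ are the diagonal entries of $\cD_n$ in some order, and $c_u$, $c_v$ are the binomials in the table, with exponents $0,2|\kappa|$ and $0,2|\lambda|$. By (ii), $2|\kappa|$ and $2|\lambda|$ are at least $h-r=d-2r$. So the claim persists.
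\end{proof}

\section{Direct and inverse problems}\label{DIP}

Both diagonal entries of $\cD_n(0)$ are non-zero, so (\ref{AB}) can always be solved for $a_n$ or for $b_{n+r}$. This yields algorithms which need no consistency condition. By Theorem \ref{SIZE} (iii), each of their steps takes $O(r)$ arithmetic operations if only non-zero coefficients are stored. By Proposition \ref{PAT}, their output gives the inertia of every Toeplitz section of the unknown functional.

Below we use the following consequence of Proposition \ref{PAT}: a functional has all its nullities $\le r$ iff it does not have $2r$ consecutive vanishing Toeplitz determinants.

\subsection{Direct problem}

The data are $L$ and the parameters $(b_n)$ of an arbitrary functional $v$.

\medskip
\noindent{\bf Direct algorithm}
\begin{itemize}
\item From $b_0,\dots,b_r$, find the polynomial $B\in\Sr$ with $B=iv[L]z^r-AG_v+O(z^{r+1})$, and put $\cD_0=M_B(V_r^v)^{-1}$.
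\item For $n=0,1,\dots$, obtain $a_n$ from (\ref{AB}), $\cA_n$ and $\kappa_{n+1}(u)$ from the table, and $\cD_{n+1}$ from (\ref{STEP}).
\end{itemize}

As an example, let $v$ be the normalized Lebesgue measure and $L=z+z^{-1}$. Then $u[1]=0$, so the algorithm of \cite{CMV} cannot take its first step. Here $b_0=i$, $b_n=0$ for $n\ge1$, $B=i(z^2-1)$, and
$$
\cD_0=\mat{-i/2}{iz/2}{z}{1},\qquad \cD_2=\mat{1}{z}{-iz/2}{i/2},\qquad \cD_4=\cD_0.
$$
The parameters $a_n$ repeat the values $0,2i,0,-i/2$, and the states of $u$ are $0,-1,0,-1,\dots$ So $N(u)$ consists of the even indices.

The lower bound for $\nu_n(vL)$ contained in (\ref{NU}) is attained for every $v$.

\begin{thm}\label{DIR}
Let $v$ be a hermitian functional and $r\ge1$. For almost every $L$ of degree $r$,
$$
\nu_n(vL)=(\nu_{n+r}(v)-r)_+,\qquad n\ge0.
$$
Hence $v$ has a quasi-definite modification of degree $r$ iff it does not have $2r$ consecutive vanishing Toeplitz determinants.
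\end{thm}

\begin{proof}
The minors of $T_n(vL)$ are polynomials in the $2r+1$ real coordinates of $L$. In view of (\ref{NU}), it is enough to find, for each $n$, one $L$ giving equality. A polynomial $p\in\PP_{n-1}$ is in the kernel of $T_n(vL)$ iff $Ap$ belongs to the space $\cK_{n+r,n+2r-1}$ of $v$. By Proposition \ref{DIM}, this space has dimension $2r+(\nu_{n+r}(v)-r)_+$. Choose $2r$ points of $\T$ at which the evaluations are linearly independent on it, and take $L$ with these zeros. The multiples of $A$ in the space then have codimension $2r$.
\end{proof}

\subsection{Inverse problem}

Now the data are $L$ and the parameters $(a_n)$ of an arbitrary functional $u$. By (\ref{GG}), the solutions of $u=vL$ are given by $G_v=(z^rG_u-B)/A$, where $B$ ranges over the real space
$$
\Sr_0=\{B\in\Sr: B(0)/A(0)\in i\R\},
$$
which has dimension $2r$.

\medskip
\noindent{\bf Inverse algorithm}
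\begin{itemize}
\item Choose $B\in\Sr_0$. Find $b_0,\dots,b_{r-1}$ from $G_v=-B/A+O(z^r)$, and put $\cD_0=M_B(V_r^v)^{-1}$.
\item For $n=0,1,\dots$, obtain $b_{n+r}$ from (\ref{AB}), $\cB_{n+r}$ and $\kappa_{n+r+1}(v)$ from the table, and $\cD_{n+1}$ from (\ref{STEP}).
\end{itemize}

This generates all the solutions. Whether one of them is quasi-definite turns out to depend on $L$ only through its degree. For continued fractions of Laurent series and a linear factor, a similar lowering of the degeneracy appears in \cite[Lemma 1.3.23]{Mal}.

\begin{thm}\label{INV}
Let $u$ be a hermitian functional and let $L$ have degree $r$. Almost every solution of $u=vL$ satisfies $\nu_0(v)=\dots=\nu_r(v)=0$ and
$$
\nu_{n+r}(v)=(\nu_n(u)-r)_+,\qquad n\ge0 .
$$
Hence a quasi-definite solution exists iff $u$ does not have $2r$ consecutive vanishing Toeplitz determinants.
\end{thm}

\begin{proof}
The moments of $v$ are affine functions of $B\in\Sr_0$. As before, it is enough to find one suitable $B$ for each index. For the indices up to $r$, take $B=-iA+O(z^r)$, which gives $T_r(v)=I$.

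Fix $n$, put $\kappa=\kappa_n(u)$, and let $\cO=\C[z]/(A)$. For a column $f\in\cO^2$ let
$$
d(f)=\dim\{x\in\PP_{r+\kappa-1}\times\PP_{r-\kappa-1}: xf=0\text{ in }\cO\}.
$$
Put $f_B=V_n^u\,(z^r,B)^t$. We first show that
\begin{equation}\label{DF}
\nu_{n+r}(v)\le d(f_B).
\end{equation}
By (\ref{DEFD}), $\adj(\cD_n)V_n^uM_B\propto AV^v_{n+r}$, where $\adj$ is the adjugate. Thus $\adj(\cD_n)f_B=0$ in $\cO^2$. Let $\lambda=\kappa_{n+r}(v)$. By Theorem \ref{SIZE} (i), the injective map $y\mapsto y\adj(\cD_n)$ sends $\PP_{\lambda-1}\times\PP_{-\lambda-1}$, of dimension $|\lambda|$, into $\PP_{r+\kappa-1}\times\PP_{r-\kappa-1}$. This proves (\ref{DF}).

The set $U=\{f:d(f)\le(|\kappa|-r)_+\}$ is Zariski open in $\cO^2$ and invariant under multiplication by units of $\cO$. It contains $(1,z^{r+\kappa})^t$ if $\kappa\ge0$, and $(z^{r-\kappa},1)^t$ if $\kappa<0$. Since $z$ is a unit of $\cO$, the matrix $V_n^u$ is invertible over $\cO$. So $(V_n^u)^{-1}U$ is also non-empty, Zariski open and invariant under units. It contains a column whose first entry is a unit, and hence one whose first entry is $z^r$.

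Thus $\{B\in\cO:f_B\in U\}$ is a non-empty Zariski open set. From $\Sr=\Sr_0\oplus\R A$ and $\PP_{2r}=\Sr\oplus i\Sr$ we get $\cO=\Sr_0\oplus i\Sr_0$, so this set meets $\Sr_0$. Now (\ref{DF}) and (\ref{NU}) finish the proof.
\end{proof}

\section{The joint problem}\label{JP}

We now prove that Theorem \ref{SIZE} (ii) is the only restriction on the patterns of $v$ and $vL$. We build $v$ from point masses. A mass placed at a zero of $L$ raises the rank of $v$ and does not affect $vL$. Moving it off that zero afterwards raises the rank of $vL$ and not that of $v$. The $2r$ zeros of $L$ therefore allow the difference of the two ranks to vary between $0$ and $2r$, which is the range in Theorem \ref{SIZE} (ii). The difficulty is to keep the earlier determinants equal to zero during these operations.

We give the hermitian functionals the topology of convergence of each moment. A {\it smooth} function of a functional means a smooth function of finitely many moments. A functional {\it has $\alpha$ atoms} if it is $w=\sum_{i=1}^\alpha\mu_i\delta_{x_i}$, with distinct nodes $x_i\in\T$ and non-zero real masses $\mu_i$. The Vandermonde factorization of its Toeplitz sections shows that
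\begin{equation}\label{ATOM}
\alpha=\max N(w),\qquad \psi_\alpha=\prod_i(z-x_i),\qquad \sigma_w(\alpha)=\sum_i\sgn\mu_i .
\end{equation}

On the open set of functionals $w$ with $\alpha\in N(w)$, the monic orthogonal polynomial $\psi=\psi_\alpha$ is a smooth function of $w$. For $k\ge1$, so is
$$
\Gamma_{\alpha,k}(w)=\big(w[\psi\psi_*z^{-j}]\big)_{j=0}^{k-1}\in\R\times\C^{k-1}.
$$
The vanishing of this map forces a gap in $N(w)$.

\begin{lem}\label{GAP}
If $\alpha\in N(w)$ and $\Gamma_{\alpha,k}(w)=0$, then $z^\alpha\psi_*\propto\psi$,
\begin{equation}\label{ORT}
w[\psi z^{-j}]=0,\qquad -k<j<\alpha+k,
\end{equation}
and $N(w)$ has no element strictly between $\alpha$ and $\alpha+2k$. This last conclusion holds for any functional $w$ such that some polynomial $\psi$ of degree $\alpha$ satisfies $(\ref{ORT})$.
\end{lem}

\begin{proof}
Put $t_j=w[\psi z^{-j}]$. We have $t_0=\dots=t_{\alpha-1}=0$ and $t_\alpha=w[\psi\psi_*]=0$, so $\psi$ spans the kernel of $T_{\alpha+1}(w)$. This kernel is invariant under $p\mapsto z^\alpha p_*$. Hence $z^\alpha\psi_*=c\psi$ with $c\ne0$, and $\overline{t_j}=c\,t_{\alpha-j}$. Suppose that $1\le l<k$ and $t_j=0$ for $-l<j<\alpha+l$. Then $t_{\alpha+l}=w[\psi\psi_*z^{-l}]=0$, and so $t_{-l}=0$. This proves (\ref{ORT}) by induction.

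Condition (\ref{ORT}) puts $\psi,z\psi,\dots,z^{k-1}\psi$ in the kernel of $T_{\alpha+k}(w)$. By Proposition \ref{PAT} (i), the distance from $\alpha+k$ to $N(w)$ is at least $k$.
\end{proof}

When the new masses are small, the equation $\Gamma_{\alpha,k}=0$ becomes linear.

\begin{lem}\label{SMALL}
Let $w=w_0+\epsilon\sum_{i=1}^{2k}c_i\delta_{\xi_i}$, where $w_0$ has $\alpha$ atoms, $c_i\in\R$, and the points $\xi_i\in\T$ are distinct and are not nodes of $w_0$. Suppose that all the nodes and masses of $w_0$, the $c_i$ and the $\xi_i$ depend smoothly on $\epsilon$ and on some further parameters. Then $\epsilon^{-1}\Gamma_{\alpha,k}(w)$ extends smoothly to $\epsilon=0$, with value
\begin{equation}\label{LIN}
\Big(\sum_{i=1}^{2k}c_i|P(\xi_i)|^2\xi_i^{-j}\Big)_{j=0}^{k-1},
\end{equation}
where $P$ is the monic polynomial whose zeros are the nodes of $w_0$. As a linear map of $c\in\R^{2k}$, $(\ref{LIN})$ is onto $\R\times\C^{k-1}$. Its kernel is spanned by a vector whose entries are non-zero and alternate in sign around $\T$.
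\end{lem}

\begin{proof}
By (\ref{ATOM}), $\psi=P+O(\epsilon)$. So $\psi\psi_*=|\psi|^2$ is $O(\epsilon^2)$ at the nodes of $w_0$, which gives the first assertion.

Put $\gamma_i=c_i|P(\xi_i)|^2$. The vector (\ref{LIN}) vanishes iff $\sum\gamma_if(\xi_i)=0$ for all real trigonometric polynomials $f$ of degree less than $k$. A non-zero such $f$ has at most $2k-2$ zeros, so the rank is $2k-1$. Take $f$ with simple zeros at all the $\xi_i$ except two adjacent ones. It has the same sign at those two points, so on the kernel each $\gamma_i$ is a negative multiple of the adjacent one.
\end{proof}

Fix two patterns $(N,\sigma)$ and $(N',\sigma')$, and fix $L$ with $2r$ distinct zeros on $\T$. Let $\alpha\in N$ and $\beta\in N'$. We say that $w$ {\it fits up to $(\alpha,\beta)$} if its pattern agrees with $(N,\sigma)$ on $[0,\alpha]$ and the pattern of $wL$ agrees with $(N',\sigma')$ on $[0,\beta]$.

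A {\it configuration of type $(\alpha,\beta)$} is a functional $v$ with $\alpha$ atoms, exactly $\alpha-\beta$ of which lie at zeros of $L$. Then $vL$ has $\beta$ atoms. Let $v_\tau$ be the nearby configurations obtained by varying the $\alpha$ masses and the $\beta$ nodes which are not zeros of $L$. Here $\tau$ ranges over a neighbourhood of $0$ in $\R^{\alpha+\beta}$, and $\tau=0$ gives $v$.

\begin{defn}\label{GOOD}
A configuration $v$ of type $(\alpha,\beta)$ is {\it good} if there is a smooth map $\Theta$ from an open neighbourhood of $v$ to some $\R^p$ such that:
\begin{itemize}
\item $\Theta(v)=0$;
\item every $w$ with $\Theta(w)=0$ fits up to $(\alpha,\beta)$;
\item $\tau\mapsto\Theta(v_\tau)$ has surjective differential at $0$.
\end{itemize}
\end{defn}

The zero functional is good of type $(0,0)$, with $p=0$. The next lemma is the inductive step.

\begin{lem}\label{MOVE}
Let $v$ be good of type $(\alpha,\beta)$. Denote by $\alpha'$ and $\beta'$ the next elements of $N$ and $N'$, when they exist. There are good configurations of type
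\begin{itemize}
\item[(a)] $(\alpha',\beta)$, if $\alpha'\le\beta+2r$;
\item[(b)] $(\alpha,\beta')$, if $\beta'\le\alpha$;
\item[(c)] $(\alpha',\beta')$, if $\alpha'=\alpha+2k$, $\beta'=\beta+2k'$, $\alpha+k=\beta+k'+r$ and $k+k'>r$.
\end{itemize}
They can be chosen arbitrarily close to $v$, with total variation arbitrarily close to that of $v$.
\end{lem}

\begin{proof}
(a) There are $2r-\alpha+\beta\ge\alpha'-\alpha$ zeros of $L$ which are not nodes of $v$. Choose $\alpha'-\alpha$ of them, call them $\xi_i$, and put
$$
w=v_\tau+\epsilon\sum_iy_i\delta_{\xi_i}.
$$
If $\alpha'=\alpha+1$, take $\tau=0$, $y_1=\sigma(\alpha')-\sigma(\alpha)$ and a small $\epsilon>0$ as a first approximation. By the implicit function theorem, we can adjust $\tau=O(\epsilon)$ so that $\Theta(w)=0$, and the differential in $\tau$ remains surjective. Call this solution $v'$. By (\ref{ATOM}), $T_{\alpha'}$ is non-singular with signature $\sigma(\alpha')$ at $v'$, and hence near $v'$. The restriction of $\Theta$ to such a neighbourhood shows that $v'$ is good.

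If $\alpha'=\alpha+2k$, consider the system
\begin{equation}\label{SYS}
\Theta(w)=0,\qquad \epsilon^{-1}\Gamma_{\alpha,k}(w)=0
\end{equation}
in the unknowns $(\tau,y)$. By Lemma \ref{SMALL}, it is smooth at $\epsilon=0$, where it has a solution $(0,y^0)$ with all $y^0_i\neq0$. At $\epsilon=0$ the first equation does not involve $y$. So the Jacobian is block triangular with surjective diagonal blocks, and it is surjective. For small $\epsilon>0$ we obtain a solution near $(0,y^0)$ at which the Jacobian is still surjective. It defines a configuration $v'$ of type $(\alpha',\beta)$.

Restrict $(\Theta,\Gamma_{\alpha,k})$ to a neighbourhood of $v'$ where $T_{\alpha'}$ is non-singular. By Lemma \ref{GAP}, each zero of this map has $\alpha$ and $\alpha'$ as consecutive normal indices, so it fits up to $(\alpha',\beta)$. For fixed $\epsilon\ne0$, the variations of $(\tau,y)$ are among the allowed variations of $v'$. Hence $v'$ is good.

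\smallskip
(b) Choose $\beta'-\beta\le\alpha-\beta$ nodes $\zeta_l$ of $v$ which are zeros of $L$, and let $\mu_l$ be their masses in $v_\tau$. Let $w$ be obtained from $v_\tau$ by moving each $\zeta_l$ to $\xi_l=\zeta_le^{i\epsilon y_l}$. Then
$$
wL=v_\tau L+\epsilon\sum_lc_l\delta_{\xi_l},\qquad c_l=\mu_lL(\xi_l)/\epsilon .
$$
The real function $c_l$ is smooth. At $\epsilon=0$ it equals $i\zeta_lL'(\zeta_l)\mu_ly_l$, which is a non-zero multiple of $y_l$ because the zeros of $L$ are simple. Also, $w=v_\tau$ at $\epsilon=0$. So the argument of (a) applies, with the new conditions imposed on $wL$. If $\beta'=\beta+1$, we choose $y_1$ so that $c_1$ has the sign of $\sigma'(\beta')-\sigma'(\beta)$, and solve $\Theta(w)=0$. If $\beta'=\beta+2k'$, we solve (\ref{SYS}) with $\Gamma_{\beta,k'}(wL)$ in place of $\Gamma_{\alpha,k}(w)$. In both cases all the $y_l$ are non-zero, and the solution is good of type $(\alpha,\beta')$.

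\smallskip
(c) Let $\zeta_1,\dots,\zeta_g$ be the zeros of $L$ which are nodes of $v$, so that $g=\alpha-\beta=r+k'-k$. Let $\xi_1,\dots,\xi_{2k}$ consist of the other $r+k-k'$ zeros of $L$ and of $k+k'-r$ points of $\T$ which are neither zeros of $L$ nor nodes of $v$. Let $v_{\tau,t}$ be obtained from $v_\tau$ by moving each $\zeta_l$ to $\zeta_le^{it_l}$, and put
$$
w=v_{\tau,t}+\epsilon\sum_{j=1}^{2k}y_j\delta_{\xi_j}.
$$
For any functional $w$ near $v$, the polynomial $\psi=\psi_\alpha$ has exactly one zero $\zeta_l(w)$ near $\zeta_l$, and this zero is a smooth function of $w$. Put $\Xi(w)=\big(\arg(\zeta_l(w)/\zeta_l)\big)_{l=1}^g$ and consider
$$
\Xi(w)=0,\qquad\Theta(w)=0,\qquad\epsilon^{-1}\Gamma_{\alpha,k}(w)=0
$$
in the unknowns $(t,\tau,y)$. At $\epsilon=0$ we have $\Xi(w)=t$, and $\Theta(w)$ does not involve $y$. The Jacobian at $(0,0,y^0)$ is again block triangular with surjective diagonal blocks. For small $\epsilon>0$ we obtain a solution $v'$ with $\alpha'$ atoms, at which the Jacobian is surjective.

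We claim that the gap for $wL$ follows from these equations. Let $w$ be any functional near $v$ with $\Xi(w)=0$ and $\Gamma_{\alpha,k}(w)=0$. By Lemma \ref{GAP}, the zeros of $\psi$ are symmetric with respect to $\T$. So $\zeta_l(w)\in\T$, and hence $\zeta_l(w)=\zeta_l$. With $A_1=\prod_l(z-\zeta_l)$, we can therefore write $\psi=A_1\varphi$ and $A=A_1A_2$, where $\deg\varphi=\beta$ and $\deg A_2=r+k-k'$. Now
$$
wL[\varphi z^{-j}]=w[\psi A_2z^{-j-r}]
$$
is a combination of the numbers $w[\psi z^{-h}]$ with $j+k'-k\le h\le j+r$. By (\ref{ORT}), it vanishes for $-k'<j<\beta+k'$. By the last part of Lemma \ref{GAP}, $N(wL)$ has no element strictly between $\beta$ and $\beta'$.

The number of atoms of $v'L$ is $\beta+(k+k'-r)$ plus the number of non-zero $t_l$. It is greater than $\beta$ and at most $\beta+(k+k'-r)+g=\beta'$, and it belongs to $N(v'L)$ by (\ref{ATOM}). So it equals $\beta'$. Thus all the $t_l$ are non-zero, $v'$ has type $(\alpha',\beta')$, and the variations of $(t,\tau,y)$ are allowed variations of $v'$. Restrict $(\Xi,\Theta,\Gamma_{\alpha,k})$ to a neighbourhood of $v'$ where $T_{\alpha'}(w)$ and $T_{\beta'}(wL)$ are non-singular. This map shows that $v'$ is good.
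\end{proof}

We can now prove the main result.

\begin{thm}\label{MAIN}
Let $r\ge1$, and let $(N,\sigma)$ and $(N',\sigma')$ be patterns. The following are equivalent:
\begin{itemize}
\item[(i)] They are the patterns of $v$ and $vL$, respectively, for some hermitian functional $v$ and some hermitian Laurent polynomial $L$ of degree $r$.
\item[(ii)] $0\le\ell_N(n+r)-\ell_{N'}(n)\le2r$ for all $n\ge0$.
\item[(iii)] For every $L$ of degree $r$ with $2r$ distinct zeros on $\T$, they are the patterns of $v$ and $vL$ for some finite real measure $v$ on $\T$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{SIZE}. Assume (ii) and fix $L$ as in (iii). The inequality in (ii) also holds for $-r\le n<0$, because then $\ell_{N'}(n)=0$ and $\ell_N(n+r)\le2(n+r)$. We construct good configurations $v^{(n)}$, $n\ge-r$, of type
$$
(\alpha_n,\beta_n)=(\ell_N(n+r),\ell_{N'}(n)),
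$$
starting from $v^{(-r)}=0$.

From $n$ to $n+1$, each coordinate of the type stays fixed or moves to the next element of its set. If only one moves, (ii) allows us to apply (a) or (b) of Lemma \ref{MOVE}. Suppose that both move, from $(\alpha,\beta)$ to $(\alpha',\beta')$. By the definition of $\ell$, there are $k,k'\ge0$ with
$$
\alpha=n+r-k,\quad\alpha'=n+r+\max(k,1),\qquad\beta=n-k',\quad\beta'=n+\max(k',1).
$$
Condition (ii) gives $|k-k'|\le r$ and $\beta'\le\alpha'\le\beta'+2r$. There are three cases.
\begin{itemize}
\item If $k'=0$, then $\alpha'\le\beta+2r$. We apply (a) and then (b).
\item If $k'\ge1$ and $k+k'\le r$, then $\beta'\le\alpha$. We apply (b) and then (a).
\item If $k'\ge1$ and $k+k'>r$, then $k\ge1$ because $|k-k'|\le r$. We apply (c).
\end{itemize}

By (ii), $N$ and $N'$ are both finite or both infinite. If they are finite, we reach a configuration of type $(\max N,\max N')$, and by (\ref{ATOM}) it has the required patterns.

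Suppose that they are infinite. Since each new configuration can be taken arbitrarily close to the previous one, we can keep all the total variations below $1$. We can also choose, along the way, decreasing closed neighbourhoods $F_n$ of $v^{(n)}$ such that, for all $w\in F_n$, the matrices
$$
T_m(w),\quad m\in N,\ m\le\alpha_n,\qquad\text{and}\qquad T_m(wL),\quad m\in N',\ m\le\beta_n,
$$
are non-singular with the prescribed signatures. Let $v$ be the weak-$*$ limit of a subsequence of the measures $v^{(n)}$. It lies in every $F_n$, so $v$ and $vL$ have the prescribed non-singular sections. If $m\notin N$, then $\det T_m(v^{(n)})=0$ for all large $n$, and hence $\det T_m(v)=0$. The same holds for $vL$ and $N'$.
\end{proof}

In particular, the signs in the two patterns are subject to no joint condition. On the other hand, (ii) is strictly stronger than the bound (\ref{NU}) on the nullities. For $r=1$, the sets $N=N'=\{0,4,5,6,\dots\}$ are compatible with (\ref{NU}), but $\ell_N(3)-\ell_{N'}(2)=4$.

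\section{Applications to a fixed perturbation}\label{APP}

Theorem \ref{MAIN} settles the joint problem for each degree, and for each $L$ whose zeros are simple and lie on $\T$. For the other $L$ some pairs of patterns are lost (Corollary \ref{UNIV}), and we do not determine the full list for each of them. We can, however, give the complete answer for every $L$ when $v$ is required to be quasi-definite or positive definite.

We say that a pattern $(N',\sigma')$ has {\it steps at most $d$} if $N'$ is infinite and its consecutive elements differ by at most $d$. Theorem \ref{INV} and Proposition \ref{PAT} (iii) give at once the first answer.

\begin{cor}
For every $L$ of degree $r$, the patterns of $vL$ with $v$ quasi-definite are exactly the patterns with steps at most $2r$.
\end{cor}

A positive definite functional is given by a positive measure on $\T$ with infinite support. For these functionals the degree is replaced by the number of sign changes of $L$ on $\T$. If there are none, then $vL$ or $-vL$ is positive definite.

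\begin{thm}\label{POS}
Suppose that $L$ changes sign exactly $2s\ge2$ times on $\T$. Then the patterns of $vL$ with $v$ positive definite are exactly the patterns with steps at most $2s$.
\end{thm}

\begin{proof}
Write $L=L_0L_1$, where $L_1$ is hermitian of degree $s$ and vanishes at the sign changes, and $L_0\ge0$ on $\T$. If $v$ is positive definite, so is $vL_0$. Then (\ref{NU}), applied to $L_1$, gives $\nu_n(vL)\le s$ for all $n$. So the steps are at most $2s$.

Conversely, let $(N',\sigma')$ have steps at most $2s$. For $\beta\in N'$ we construct a functional $u_\beta$ with $\beta$ atoms, none of them at a zero of $L$, such that $u_\beta/L$ is a positive measure of mass less than $1$. We require $u_\beta$ to be good in the sense of Definition \ref{GOOD}, with two simplifications: fitting refers only to the pattern $(N',\sigma')$ on $[0,\beta]$, and $\tau$ varies only the masses.

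We start from $u_0=0$ and add masses exactly as in the proof of Lemma \ref{MOVE} (a), with a different choice of the new nodes. For a step of length $1$, we choose a point where $L$ has the sign prescribed by $\sigma'$. For a step of length $2k\le2s$, we choose one point in each of $2k$ consecutive arcs between sign changes. In both cases we avoid the old nodes and the zeros of $L$. In the second case the signs of $L$ at the new nodes alternate around $\T$, so by Lemma \ref{SMALL} we may take $y^0$ with these same signs. For small $\epsilon>0$ the quotient by $L$ is again positive and has mass less than $1$.

Choose decreasing closed neighbourhoods of the $u_\beta$ as in the proof of Theorem \ref{MAIN}, and let $v$ be the weak-$*$ limit of a subsequence of $u_\beta/L$. Then $v$ is a positive measure and $vL$ has the pattern $(N',\sigma')$. Since $N'$ is infinite, $v$ has infinite support.
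\end{proof}

Finally, the hypothesis on $L$ in Theorem \ref{MAIN} (iii) cannot be weakened.

\begin{cor}\label{UNIV}
A hermitian Laurent polynomial $L$ of degree $r$ realizes all the pairs of patterns in Theorem \ref{MAIN} (ii) iff it has $2r$ distinct zeros on $\T$.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{MAIN}. For necessity, take $N=\{0,1,2,\dots\}$ with $\sigma(n)=n$, and $N'=\{0,2r,4r,\dots\}$ with $\sigma'=0$. This pair satisfies (ii), and it makes $v$ positive definite. By Theorem \ref{POS} and the comment before it, $L$ must change sign $2r$ times on $\T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} B. Beckermann, G. Labahn, A uniform approach for the fast computation of matrix-type Pad\'e approximants, SIAM J. Matrix Anal. Appl. 15 (1994) 804--823.

\bibitem{CMMV} M.J. Cantero, F. Marcell\'an, L. Moral, L. Vel\'azquez, Darboux transformations for CMV matrices, arXiv:1503.05003.

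\bibitem{CMV} M.J. Cantero, L. Moral, L. Vel\'azquez, Polynomial perturbations of hermitian linear functionals and difference equations, arXiv:0908.2552 (theorem numbers refer to this text). See also: Direct and inverse polynomial perturbations of hermitian linear functionals, J. Approx. Theory 163 (2011) 988--1028.

\bibitem{CMV2} M.J. Cantero, L. Moral, L. Vel\'azquez, Linear spectral transformations of Carath\'eodory functions, arXiv:1302.2007.

\bibitem{CGM} K. Castillo, L. Garza, F. Marcell\'an, Laurent polynomial perturbations of linear functionals. An inverse problem, Electron. Trans. Numer. Anal. 36 (2010) 83--98.

\bibitem{CaMa} K. Castillo, F. Marcell\'an, Generators of rational spectral transformations for nontrivial $\mathcal C$-functions, Math. Comp. 82 (2013) 1057--1068.

\bibitem{DGK} P. Delsarte, Y. Genin, Y. Kamp, A generalization of the Levinson algorithm for Hermitian Toeplitz matrices with any rank profile, IEEE Trans. Acoust. Speech Signal Process. 33 (1985) 964--971.

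\bibitem{DD} M. Derevyagin, V. Derkach, Darboux transformations of Jacobi matrices and Pad\'e approximation, arXiv:1012.3712.

\bibitem{Io} I.S. Iohvidov, Hankel and Toeplitz Matrices and Forms: Algebraic Theory, Birkh\"auser, Boston, 1982.

\bibitem{LS} J.C. Lagarias, J.O. Shallit, Linear fractional transformations of continued fractions with bounded partial quotients, J. Th\'eor. Nombres Bordeaux 9 (1997) 267--279.

\bibitem{Mal} F. Malagoli, Continued fractions in function fields: polynomial analogues of McMullen's and Zaremba's conjectures, arXiv:1704.02640.

\bibitem{Mas} J.L. Massey, Shift-register synthesis and BCH decoding, IEEE Trans. Inform. Theory 15 (1969) 122--127.

\bibitem{Pe} F. Peherstorfer, A special class of polynomials orthogonal on the unit circle including the associated polynomials, Constr. Approx. 12 (1996) 161--185.

\bibitem{Ra} G.N. Raney, On continued fractions and finite automata, Math. Ann. 206 (1973) 265--283.

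\end{thebibliography}

\end{document}
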